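\documentclass[11pt,a4paper]{article}

\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\classNP}{\textsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}

\title{Hardness of Constrained Delegation without Parallel Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In constrained delegation, a receiver announces which evidence she will accept, and a privately informed sender then tries to get accepted. The receiver wants to maximize the probability that her decision is correct. Ignoring the evidence is a 2-approximation, and Hoefer, Manurangsi and Psomas proved that every better constant factor is \classNP-hard to achieve.

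We give a short proof of this theorem. The earlier proofs, including those for the corresponding problem in learning theory, rest on the PCP theorem together with the parallel repetition theorem. Ours needs only the basic PCP theorem. It expresses soundness as an inequality between the hitting probabilities of two random sets, and observes that this inequality survives Cartesian products and unions. The reduction shows that it is \classNP-hard to tell whether the receiver can be correct with probability $1-\delta$ or can do no better than a coin flip.
\end{abstract}

\section{Introduction}

Many decisions depend on evidence supplied by someone with a stake in the outcome. A bank, for example, publishes a list of documents that qualify an applicant for a loan. Applicants cannot fabricate documents, but they choose which one to show. A long list admits bad risks, and a short one turns away good customers. What should the list contain?

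This question was formalized by Glazer and Rubinstein~\cite{GlazerR06}. Hoefer, Manurangsi and Psomas~\cite{HMP} named it \emph{constrained delegation} and determined its approximability. Approving everybody or nobody achieves half of the optimum, and their main hardness theorem states that a factor of $2-\eps$ is \classNP-hard for every constant $\eps>0$. The proof passes from Label Cover through two versions of a colored vertex expansion problem. Its large gap originates in Raz's parallel repetition theorem~\cite{Raz98}.

We show that \emph{constrained delegation can amplify its own gap}. We begin with the small, unspecified gap for 3SAT given by the PCP theorem, and we enlarge it by taking products. Products are usually hard to analyze, because a solution to the product instance need not be a product of solutions. Here it suffices to condition on one coordinate at a time.

\section{Preliminaries}

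We use the model of~\cite{GlazerR06} in the notation of~\cite{HMP}. A state of nature $\theta$ is drawn from a finite set $\Theta$ with known probabilities $q_\theta$. Each state is either acceptable ($\theta\in\Theta_A$) or rejectable ($\theta\in\Theta_R$), and $q_A$ and $q_R$ are the total probabilities of the two kinds. There is a finite set $\Sigma$ of signals, of which a subset $N(\theta)$ is available in state $\theta$. Every state must have an available signal, and every signal must be available in some state.

The receiver moves first and fixes a \emph{decision scheme} $\psi:\Sigma\to[0,1]$, promising to accept signal $\sigma$ with probability $\psi(\sigma)$. The sender observes $\theta$ and picks a signal in $N(\theta)$ that maximizes his chance of acceptance. This chance is therefore $p_\theta=\max_{\sigma\in N(\theta)}\psi(\sigma)$. The receiver's utility is the probability that she accepts in an acceptable state or rejects in a rejectable one, that is,
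\begin{equation}\label{eq:utility}
u(\psi)\;=\;q_R+\sum_{\theta\in\Theta_A}q_\theta\,p_\theta-\sum_{\theta\in\Theta_R}q_\theta\,p_\theta\enspace.
\end{equation}

\begin{problem}{\textsc{(Constrained Delegation)}}
Given the states, their probabilities and the sets $N(\theta)$, compute a decision scheme that attains $\OPT=\max_\psi u(\psi)$.
\end{problem}

For $S\subseteq\Sigma$, we write $u(S)$ for the utility of the deterministic scheme that accepts exactly the signals in $S$. Under this scheme $p_\theta=1$ if $N(\theta)$ meets $S$, and $p_\theta=0$ otherwise.

\subsection{Structural Properties}

\noindent\textbf{Global Signal.} A signal is \emph{global} if it is available in every state. Remaining silent is the usual example.

\medskip
\noindent\textbf{Domination.} Let $X$ be a random subset of a finite set $U$. Its \emph{hitting probability} on $S\subseteq U$ is
\[
h_X(S)=\Pr[X\cap S\ne\emptyset]\enspace.
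\]
We say that $Y$ \emph{dominates} $X$, and write $X\preceq Y$, if $h_X(S)\le h_Y(S)$ for all $S\subseteq U$. In a product $X\times X'$ of random sets, the factors are always drawn independently. In reductions, a random set is given by a list of its outcomes and their rational probabilities. The same set may be listed more than once.

\subsection{Results and Contribution}

We reprove the $(2-\eps)$-hardness of constrained delegation~\cite[Theorem~4.3]{HMP}, and its corollary for global signals, by a deterministic polynomial-time reduction. The only result we use without proof is the PCP theorem in its basic form, on which the earlier proofs also depend. Table~\ref{tab:proofs} compares the ingredients.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||l|l|}\hline
Proof & Reduces from & Needs beyond the PCP theorem\\ \hline\hline
Feldman~\cite{Feldman06,FGKP09} & Feige's multi-prover system & Parallel repetition\\ \hline
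Feldman et al.~\cite{FGRW12} & Smooth Label Cover & Parallel repetition, invariance principle\\ \hline
Hoefer et al.~\cite{HMP} & Label Cover & Parallel repetition\\ \hline
This paper & Gap 3SAT & Nothing\\ \hline
\end{tabular}
\caption{\label{tab:proofs}Proofs of $(2-\eps)$-hardness. The first two are stated for learning monomials.}
\end{center}
\end{table}

The theorem is not new, and our contribution is the proof. Its main step is to pad a small-gap instance so that, in the NO case, the receiver gains \emph{nothing} from the evidence. This property is preserved exactly under amplification, so there are no error terms to track and no labeling to decode. As a by-product, our NO instances have value exactly $1/2$, although the same padding could also be applied to the output of the earlier reductions. Our instances contain states with many available signals, and we make no claim about the bounded-degree variants in~\cite{HMP}.

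\subsection{Related Work}

Glazer and Rubinstein~\cite{GlazerR06} show that the receiver has a deterministic optimal scheme. Sher~\cite{Sher14} proves that finding one is \classNP-hard, and Hoefer et al.~\cite{HMP} obtain the tight factor.

The problem also has a history in learning theory. View a state as an example with feature vector $\mathbf{1}_{N(\theta)}$, labeled positive if the state is acceptable. A deterministic scheme is then a monotone disjunction, and its utility is its rate of agreement with the labels. By De Morgan's laws, this is the maximum agreement problem for monotone monomials, which Angluin and Laird~\cite{AngluinL88} showed to be \classNP-hard. Feldman~\cite{Feldman06} (see also~\cite{FGKP09}) proved $(2-\eps)$-hardness for monomials in 2006, using the multi-prover system of Feige~\cite{Feige98}, whose soundness comes from~\cite{Raz98}. The recent classification by ten Cate~\cite{tenCate26} still appeals to this proof. Khot and Saket~\cite{KhotS08} and Feldman et al.~\cite{FGRW12} extend the hardness to richer hypothesis classes, which we do not treat. We are not aware of an earlier proof that avoids parallel repetition.

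Our tools have well-known relatives. Charging for each chosen signal with a one-signal rejectable state is the device behind the vertex cover reductions in~\cite{AngluinL88,Sher14}. Lemma~\ref{lem:product} is a variant of Pl\"unnecke's lemma that magnification ratios of graphs multiply under products~\cite{Plunnecke70} (see~\cite[Section~6.5]{TaoV06}). There, the role of $X$ is played by a uniformly random singleton. Dinur and Steurer~\cite{DinurS14} analyze parallel repetition itself through a multiplicative relaxation, which is in a similar spirit. Separating two probabilities by an AND followed by an OR goes back to Moore and Shannon~\cite{MooreS56} and is standard in locality-sensitive hashing~\cite{IndykM98}. The OR step alone is used in~\cite{KhotS16,HMP}.

\section{Constrained Delegation}

We first recall that the receiver does not need randomization, and include the short proof.

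\begin{lemma}[Glazer and Rubinstein~\cite{GlazerR06}]\label{lem:deterministic}
In every instance, $\OPT=\max_{S\subseteq\Sigma}u(S)$.
\end{lemma}

\begin{proof}
Given $\psi$, draw $\tau$ uniformly from $[0,1)$ and let $S=\{\sigma\mid\psi(\sigma)>\tau\}$. Then $S$ meets $N(\theta)$ with probability $p_\theta$. By~\eqref{eq:utility}, $\Ex{u(S)}=u(\psi)$.
\end{proof}

Since $\max\{u(\Sigma),u(\emptyset)\}=\max\{q_A,q_R\}\ge1/2$, a 2-approximation is immediate. We now show that this factor cannot be improved.

\subsection{Hardness}

\begin{theorem}\label{thm:main}
For every constant $\delta\in(0,1/2)$, it is \classNP-hard to distinguish instances of constrained delegation with $\OPT\ge1-\delta$ from instances with $\OPT=1/2$. Consequently, for every constant $\eps\in(0,1)$, approximating constrained delegation within a factor of $2-\eps$ is \classNP-hard.
\end{theorem}

Our starting point is the PCP theorem.

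\begin{theorem}[\cite{AroraS98,ALMSS98}]\label{thm:pcp}
There is a rational constant $\eta\in(0,1)$ such that, given a CNF formula $\Phi$ with three literals per clause, it is \classNP-hard to distinguish the following cases:
\begin{itemize}
\item (YES) $\Phi$ is satisfiable.
\item (NO) Every assignment falsifies at least an $\eta$-fraction of the clauses.
\end{itemize}
\end{theorem}

Think of $X$ as the signals available in a random acceptable state, and of $Y$ as those available in a random rejectable state. The receiver is looking for a set that meets $X$ often and $Y$ rarely. We first build a pair for which she has a small advantage in the YES case, while $X\preceq Y$ in the NO case. Products and unions then make the advantage almost perfect, and they preserve domination. Below, YES and NO always refer to the two cases for $\Phi$.

\subsubsection{From 3SAT to Domination}

Let $L$ be the set of all literals over the variables of $\Phi$. Put $a=7/10$ and $b=(7-\eta)/10$.

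\begin{lemma}\label{lem:gadget}
From $\Phi$ we can compute in polynomial time two random subsets $X,Y$ of $L$ such that:
\begin{itemize}
\item (YES) Some $S^*\subseteq L$ has $h_X(S^*)=a$ and $h_Y(S^*)=b$.
\item (NO) $X\preceq Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Pick a uniformly random clause $C=\{z_1,z_2,z_3\}$, and let $P_j=\{z_j,\neg z_j\}$. Given $C$, set
\[
X=\begin{cases}
C & \text{w.p. } 1/10,\\
P_j & \text{w.p. } 2/10 \text{ for each } j,\\
\emptyset & \text{w.p. } 3/10,
\end{cases}
\qquad
Y=\begin{cases}
\{z_j\} & \text{w.p. } 1/10 \text{ for each } j,\\
\{\neg z_j\} & \text{w.p. } 1/10 \text{ for each } j,\\
L & \text{w.p. } (4-\eta)/10,\\
\emptyset & \text{w.p. } \eta/10.
\end{cases}
\]
The pairs and singletons reward choosing exactly one literal of a variable. The outcome $L$ is the padding: it charges every nonempty set the most that such a set can earn in the NO case.

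\medskip
\noindent\textbf{(Completeness)} Let $S^*$ consist of the literals that are true under a satisfying assignment. It meets $C$ and all three pairs, so $h_X(S^*)=7/10$. It meets $L$ and exactly three of the six singletons, so $h_Y(S^*)=(3+4-\eta)/10=b$.

\medskip
\noindent\textbf{(Soundness)} The empty set has hitting probability 0 on both sides, so fix a nonempty $S\subseteq L$. Given $C$, let $k_j=|S\cap P_j|\in\{0,1,2\}$. The pair $P_j$ and its two singletons contribute $2\cdot\ind{k_j\ge1}-k_j=\ind{k_j=1}$ to $10\,(h_X(S)-h_Y(S))$. Hence
\[
10\,\bigl(h_X(S)-h_Y(S)\bigr)=\Ex{g(C)}-(4-\eta),
\qquad\text{where}\quad
g(C)=\ind{C\cap S\ne\emptyset}+\sum_{j=1}^3\ind{k_j=1}\enspace.
\]
Consider the assignment that makes a variable $x$ true iff the literal $x$ is in $S$. If $g(C)=4$, then $S$ contains some $z_j$ and does not contain $\neg z_j$, so this assignment satisfies $C$. Thus $g(C)\le3$ for at least an $\eta$-fraction of the clauses, and $g(C)\le4$ for the rest. This gives $\Ex{g(C)}\le4-\eta$, and so $h_X(S)\le h_Y(S)$.
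\end{proof}

\subsubsection{Amplifying the Gap}

The next lemma takes the place of parallel repetition.

\begin{lemma}\label{lem:product}
Let $X\preceq Y$ be random subsets of $U$, and let $X'\preceq Y'$ be random subsets of $U'$. Then $X\times X'\preceq Y\times Y'$.
\end{lemma}

\begin{proof}
Fix $S\subseteq U\times U'$. For $B\subseteq U'$, let $S_B=\{v\in U\mid (v,v')\in S\text{ for some }v'\in B\}$. A set $T\times B$ meets $S$ iff $T$ meets $S_B$. Conditioning on $X'$ therefore gives
\[
h_{X\times X'}(S)=\Ex{h_X(S_{X'})}\le\Ex{h_Y(S_{X'})}=h_{Y\times X'}(S)\enspace.
\]
The same argument in the second coordinate, conditioning on $Y$, gives $h_{Y\times X'}(S)\le h_{Y\times Y'}(S)$.
\end{proof}

\begin{lemma}\label{lem:amplify}
For every constant $\delta\in(0,1/2)$, we can compute from $\Phi$ in polynomial time two random subsets $\hX,\hY$ of a set $U$ such that:
\begin{itemize}
\item (YES) Some $S\subseteq U$ has $h_{\hX}(S)\ge1-\delta$ and $h_{\hY}(S)\le\delta$.
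\item (NO) $\hX\preceq\hY$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b<a$, there is a constant $t$ with $(b/a)^t\le\delta^2/2$. Let $\ell=\lceil1/(\delta a^t)\rceil\le2/(\delta a^t)$ and $U=L^t$. Take $X$ and $Y$ from Lemma~\ref{lem:gadget}. Let $X^t$ be the product of $t$ independent copies of $X$, and let $\hX$ be the union of $\ell$ independent copies of $X^t$. Define $Y^t$ and $\hY$ in the same way. For every $S\subseteq U$,
\begin{equation}\label{eq:union}
h_{\hX}(S)=1-\bigl(1-h_{X^t}(S)\bigr)^\ell
\qquad\text{and}\qquad
h_{\hY}(S)=1-\bigl(1-h_{Y^t}(S)\bigr)^\ell\enspace.
\end{equation}
If $\Phi$ has $M$ clauses, then $X$ and $Y$ each have at most $8M$ outcomes. So $\hX$ and $\hY$ each have at most $(8M)^{t\ell}$ outcomes, which can be listed with their probabilities in polynomial time.

\medskip
\noindent\textbf{(Completeness)} Let $S=(S^*)^t$. A product meets $S$ iff each factor meets $S^*$, so $h_{X^t}(S)=a^t$ and $h_{Y^t}(S)=b^t$. By~\eqref{eq:union},
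\[
1-h_{\hX}(S)=(1-a^t)^\ell\le e^{-1/\delta}\le\delta
\qquad\text{and}\qquad
h_{\hY}(S)\le\ell\,b^t\le\frac{2}{\delta}\left(\frac ba\right)^{t}\le\delta\enspace.
\]

\noindent\textbf{(Soundness)} Lemma~\ref{lem:product} and induction give $X^t\preceq Y^t$. The map $p\mapsto1-(1-p)^\ell$ is increasing on $[0,1]$, so~\eqref{eq:union} gives $\hX\preceq\hY$.
\end{proof}

\subsubsection{From Domination to Constrained Delegation}

It remains to read the two random sets as a game.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$, $\hX$ and $\hY$ from Lemma~\ref{lem:amplify}, and build the following instance.
\begin{itemize}
\item The signals are the elements of $U$ and one additional signal $\sigma_0$.
\item Each outcome $T$ of $\hX$, of probability $p$, becomes an acceptable state $\theta$ with $q_\theta=p/2$ and $N(\theta)=T\cup\{\sigma_0\}$.
\item Each outcome of $\hY$ becomes a rejectable state in the same way.
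\end{itemize}
The instance is valid: $\sigma_0$ is available in every state, and every signal is available somewhere because $U=L^t$ is itself an outcome of $\hY$. We have $q_A=q_R=1/2$. A set containing $\sigma_0$ leads to acceptance in every state and has utility $1/2$. For every other set $S\subseteq U$, Equation~\eqref{eq:utility} reads
\[
u(S)=\frac12+\frac{h_{\hX}(S)-h_{\hY}(S)}{2}\enspace.
\]
In the YES case, some $S$ has $u(S)\ge1-\delta$. In the NO case, every $S$ has $u(S)\le1/2$, so $\OPT=1/2$ by Lemma~\ref{lem:deterministic}. With Theorem~\ref{thm:pcp}, this proves the first claim.

For the second claim, set $\delta=\eps/3$. In the YES case, a $(2-\eps)$-approximate scheme has utility at least $(1-\eps/3)/(2-\eps)>1/2$. In the NO case no scheme exceeds $1/2$. Evaluating~\eqref{eq:utility} on the returned scheme thus decides which case holds.
\end{proof}

\paragraph{Global Signals.} The signal $\sigma_0$ is global, so the same reduction covers this restricted class of instances.

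\begin{corollary}
Theorem~\ref{thm:main} also holds for constrained delegation with a global signal.
\end{corollary}

\end{document}
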